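\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DN}{\mathbb{D}^N}

\begin{document}

\title[Multivariable $\rho$-contractions by positive extension]
{Multivariable $\rho$-contractions\\ by extension of a positive functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kalyuzhny\u{\i}-Verbovetzki\u{\i}'s
characterization of the $N$-tuples of Hilbert space operators which have
a unitary $\rho$-dilation, for all $N\geq 1$ and $\rho>0$. Neither
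Agler's representation theorem nor the one-variable theory of
$\rho$-contractions is assumed. The inner product of the dilation space
comes from a single application of the algebraic Hahn--Banach theorem to
a space of finite-rank operators. No cone has to be proved closed, and no
limit of approximate decompositions has to be extracted. We also give
direct proofs of the two accompanying theorems on simultaneous similarity
to $1$-contractions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent One way to carry dilation theory over to an $N$-tuple
$\bA=(A_1,\ldots,A_N)$ of operators, commuting or not, is to dilate all
values of the pencil $z\bA=z_1A_1+\cdots+z_NA_N$ at once, by a pencil
which is unitary on the torus. Applied to the $\rho$-dilations of
B.~Sz.-Nagy and C.~Foia\c{s} \cite{SzNF1}, this leads to the classes
$C_{\rho,N}$ of D.~S.~Kalyuzhny\u{\i}-Verbovetzki\u{\i} \cite{KV}. The
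main theorem of \cite{KV}, Theorem~\ref{thm:char} below, gives four
criteria for membership in $C_{\rho,N}$. The theory of operator radii in
that paper rests on it.

The proof in \cite{KV} uses the one-variable criteria of \cite{SzNF1,Da},
a result on the case $\rho=1$ from \cite{K3}, and J.~Agler's
representation theorem for operator-valued functions on the polydisk
\cite{Ag}. The last of these contains the difficulty, namely the existence
of an Agler decomposition. This is usually proved by forming the cone of
decomposable kernels, showing that it is closed, and separating a kernel
from it. When the argument is run on finite sets or on finitely many
Taylor coefficients, a compactness argument then assembles the pieces; see
\cite{AgMc,BMV,Kn}. S.~Lata, M.~Mittal and V.~I.~Paulsen \cite{LMP} gave a
short proof for matrix functions, based on the Blecher--Ruan--Sinclair
theorem, Fej\'er approximation and Montel's theorem. The recent proof of
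M.~Hartz and Y.~Wang \cite{HW}, for scalar kernels, is the closest to
ours. It works with the operators $L\succeq0$ on $H^2(\DN)$ which satisfy
the Stein inequalities $M_{z_j}^*LM_{z_j}\preceq L$, obtains approximate
decompositions by separation in the trace class, and passes to a limit by
normal families.

Our aim is to prove Theorem~\ref{thm:char} from first principles, without
these topological steps. We run the duality in the opposite direction. In
a separation argument, the Hahn--Banach functional produces a tuple of
commuting contractions, and from it a contradiction. Here the functional
is the inner product of the dilation space itself. This works because we
consider the Stein inequalities for finite-rank operators on finitely
supported functions, where they have obvious strict solutions: orthogonal
projections. The argument covers the whole polydisk and an arbitrary
coefficient space in one step. The dilation is then read off from one norm
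identity, and the five conditions are linked in a single cycle. Beyond
elementary operator theory we use only the Hahn--Banach theorem and, in
one easy implication, the unitary dilation of a single contraction.

Several ingredients are borrowed. The decomposition in
Lemma~\ref{lem:dec} is Agler's, and so is the passage from Stein
inequalities to commuting contractions (compare \cite{HW,Kn}). The
extension of a positive functional from a majorizing subspace is
M.~Riesz's method \cite{R}; a sublinear functional of the same kind is
used to factor completely bounded maps in \cite[Chapter~3]{Pi}. The
unitary operator comes from the standard lurking isometry argument
\cite{Ag,AgMc}. Our contribution is the setting in which Riesz's method
applies, and the resulting short proof.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:classes}
contains the main theorem and its complete proof.
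Section~\ref{sec:similar} is a supplement, in which the two similarity
theorems of \cite{KV} are proved without Ando's inequality and without
completely bounded maps.

\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are complex and of any dimension. We write $L(\cX)$ for the
bounded operators on $\cX$, and $P_\cX$ for the orthogonal projection of a
larger space onto $\cX$. The open unit disk and the unit circle are
$\mathbb{D}$ and $\mathbb{T}$.

Let $\rho>0$. A \emph{unitary $\rho$-dilation} of $\bA\in L(\cX)^N$ is a
tuple $\tA\in L(\tX)^N$, $\tX\supset\cX$, such that $\zeta\tA$ is unitary
for every $\zeta\in\mathbb{T}^N$ and
\begin{equation}\label{eq:dil}
(z\bA)^n=\rho P_\cX(z\tA)^n|\cX,\qquad z\in\mathbb{C}^N,\ n\geq1.
\end{equation}
The tuples having such a dilation form the class $C_{\rho,N}$, and
$C_\rho:=C_{\rho,1}$.

By $\mathcal{C}^N$ we mean the family of commuting tuples
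$\bC=(C_1,\ldots,C_N)$ of Hilbert space operators with all $\|C_j\|<1$.
Put $\bA\otimes\bC:=\sum_jA_j\otimes C_j$. Let $f(z)=\sum_t\hat f_tz^t$
and $k(z,w)=\sum_{t,s}\hat k(t,s)\bar w^sz^t$ be $L(\cX)$-valued functions,
holomorphic in $z\in\DN$ and in $(z,\bar w)\in\DN\times\DN$ respectively.
For $\bC\in\mathcal{C}^N$ set
\[
f(\bC):=\sum_t\hat f_t\otimes\bC^t,\qquad
k(\bC,\bC):=\sum_{t,s}\hat k(t,s)\otimes\bC^{*s}\bC^t.
\]
By Cauchy's estimates these series converge absolutely, so
$f\mapsto f(\bC)$ is a unital homomorphism. One calls $k$ an \emph{Agler
kernel} if $k(\bC,\bC)\succeq0$ for all $\bC\in\mathcal{C}^N$. The
\emph{Agler--Herglotz class} $\mathcal{AH}_N(\cX)$ and the
\emph{Agler--Schur class} $\mathcal{AS}_N(\cX)$ consist of those $f$ for
which $f(z)+f(w)^*$, respectively $I-f(w)^*f(z)$, is an Agler kernel.
Equivalently, $\Real f(\bC)\succeq0$, respectively $\|f(\bC)\|\leq1$, for
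all $\bC\in\mathcal{C}^N$.

We quote two theorems. The first is the Hahn--Banach theorem: \emph{if
$p$ is a real-valued, subadditive, positively homogeneous function on a
real vector space, then there is a linear functional $\mu\leq p$.} The
second is due to Sz.-Nagy \cite{SzN}: \emph{every contraction has a
unitary $1$-dilation.}

\section{Characterization of the classes $C_{\rho,N}$}\label{sec:classes}

\begin{thm}[{\cite[Section~3]{KV}}]\label{thm:char}
For $N\geq1$, $\rho>0$ and $\bA\in L(\cX)^N$, each of the following
statements implies the others:
\begin{enumerate}
\item[(i)] $\bA\in C_{\rho,N}$;
\item[(ii)] $k_\rho(z,w):=\rho I-(\rho-1)\bigl(z\bA+(w\bA)^*\bigr)
+(\rho-2)(w\bA)^*z\bA$ is an Agler kernel;
\item[(iii)] $\psi(z):=(1-\frac2\rho)I+\frac2\rho(I-z\bA)^{-1}$ is defined
on $\DN$ and lies in $\mathcal{AH}_N(\cX)$;
\item[(iv)] $\varphi(z):=z\bA\bigl((\rho-1)z\bA-\rho I\bigr)^{-1}$ is
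defined on $\DN$ and lies in $\mathcal{AS}_N(\cX)$;
\item[(v)] $\bA\otimes\bC\in C_\rho$ for every $\bC\in\mathcal{C}^N$.
\end{enumerate}
\end{thm}

We need one lemma. Let $\cV\subset\ell^2(\DN,\cX)$ be the space of
\emph{finitely supported} functions $f:\DN\to\cX$, and let
$(Z_jf)(z):=z_jf(z)$.

\begin{lem}\label{lem:dec}
Let $k(z,w)=k(w,z)^*$ be an Agler kernel, and put
\[
q(f,g):=\sum_{z,w}\langle k(z,w)f(z),g(w)\rangle,\qquad f,g\in\cV.
\]
Then there are positive semi-definite Hermitian forms $q_1,\ldots,q_N$ on
$\cV$ such that
\begin{equation}\label{eq:dec}
q(f,g)=\sum_{j=1}^N\bigl(q_j(f,g)-q_j(Z_jf,Z_jg)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\cF$ be the real vector space of self-adjoint finite-rank operators
on $\ell^2(\DN,\cX)$ with range in $\cV$. It is spanned by the operators
$ff^*:=\langle\,\cdot\,,f\rangle f$, $f\in\cV$. Hermitian forms on $\cV$
correspond bijectively to linear functionals on $\cF$, the value of the
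form at $(f,f)$ being that of the functional at $ff^*$; this is trace
duality on each finite-dimensional subspace of $\cV$. Let $\lambda$ be the
functional corresponding to $q$, and put $\Delta_jQ:=Q-Z_jQZ_j^*$. We
first show that, for $Q\in\cF$,
\begin{equation}\label{eq:pos}
\Delta_jQ\succeq0\ \text{ for all }j\quad\Longrightarrow\quad\lambda(Q)\geq0.
\end{equation}

Such a $Q$ is positive, since $Q\succeq Z_1^nQZ_1^{*n}\to0$. Assuming
$Q\neq0$, write $Q=FF^*$, where the columns $f_i\in\cV$ of
$F=[f_1\ \cdots\ f_m]$ are linearly independent. Since
$\|F^*Z_j^*g\|\leq\|F^*g\|$ for all $g$, the rule
$B_j^*F^*g:=F^*Z_j^*g$ defines a contractive $m\times m$ matrix $B_j$ with
$Z_jF=FB_j$. The $B_j$ commute, because the $Z_j$ commute and $F$ is
injective. Hence their transposes $C_j$ are commuting contractions.
Evaluating $Z_jF=FB_j$ at $z$ shows that
$\xi_z:=(f_i(z))_{i=1}^m\in\cX\otimes\mathbb{C}^m$ satisfies
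$(I\otimes C_j)\xi_z=z_j\xi_z$. Thus, for $\xi:=\sum_z\xi_z$ and $0<r<1$,
\[
0\leq\langle k(r\bC,r\bC)\xi,\xi\rangle
=\sum_{i=1}^m\sum_{z,w}\langle k(rz,rw)f_i(z),f_i(w)\rangle.
\]
As $r\uparrow1$, this finite sum tends to $\sum_iq(f_i,f_i)=\lambda(Q)$,
which proves (\ref{eq:pos}).

Now, for $\mathbf{R}=(R_1,\ldots,R_N)\in\cF^N$, define
\[
p(\mathbf{R}):=\inf\{\lambda(Q):\ Q\in\cF,\ \Delta_jQ\succeq R_j\text{ for all }j\}.
\]
This is a finite number. Indeed, choose a finite set $\Omega\subset\DN$
and a finite-dimensional subspace $\cX_0\subset\cX$ such that
$\ell^2(\Omega,\cX_0)$ contains the ranges of all $R_j$, and let
$\Pi\in\cF$ be the orthogonal projection onto $\ell^2(\Omega,\cX_0)$. On
this space $\Delta_j\Pi$ is multiplication by $1-|z_j|^2>0$, and on its
complement it is zero. So for large $c$,
\begin{equation}\label{eq:major}
\Delta_j(c\Pi)\succeq\pm R_j,\qquad j=1,\ldots,N.
\end{equation}
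Therefore $c\Pi$ competes in the infimum, and every competitor $Q$ has
$\lambda(Q)\geq-\lambda(c\Pi)$, by (\ref{eq:pos}) applied to $Q+c\Pi$.

Competitors can be added and multiplied by positive numbers, so $p$ is
subadditive and positively homogeneous. Choose a linear functional
$\mu\leq p$ and write $\mu(\mathbf{R})=\sum_j\mu_j(R_j)$. If all
$R_j\preceq0$, then $Q=0$ competes and $\mu(\mathbf{R})\leq0$. Hence the
forms $q_j$ corresponding to the $\mu_j$ are positive semi-definite.
Finally, for every $Q\in\cF$,
\[
\sum_{j=1}^N\mu_j(\Delta_jQ)\leq p(\Delta_1Q,\ldots,\Delta_NQ)\leq\lambda(Q).
\]
The same holds for $-Q$, so equality holds. Taking $Q=ff^*$ and
polarizing, we get (\ref{eq:dec}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
(ii)$\Rightarrow$(i). Apply Lemma~\ref{lem:dec} to $k=k_\rho/\rho$. Let
$\cK_j$ be the Hilbert space obtained from $(\cV,q_j)$ by factoring out
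null vectors and completing. Put $\cK:=\bigoplus_j\cK_j$ and
$P_j:=P_{\cK_j}$. Define linear maps $h,h':\cV\to\cK$ and $a,d:\cV\to\cX$
by
\begin{align*}
hf&:=(f,\ldots,f), & af&:=\frac1\rho\sum_z(z\bA)f(z),\\
h'f&:=(Z_1f,\ldots,Z_Nf), & df&:=\sum_z(I-z\bA)f(z).
\end{align*}
Since
\[
k_\rho(z,w)=\rho(I-w\bA)^*(I-z\bA)+(I-w\bA)^*z\bA+(w\bA)^*(I-z\bA),
\]
identity (\ref{eq:dec}) reads
\begin{equation}\label{eq:gram}
\langle hf,hg\rangle-\langle h'f,h'g\rangle
=\langle df,dg\rangle+\langle af,dg\rangle+\langle df,ag\rangle.
\end{equation}
Let $\delta_zx\in\cV$ take the value $x$ at $z$ and vanish elsewhere. For
$g=\delta_0x$ we have $h'g=0$, $ag=0$ and $dg=x$, so
$\langle hf,h\delta_0x\rangle=\langle df+af,x\rangle$. In particular,
$x\mapsto h\delta_0x$ is an isometry. Use it to identify $\cX$ with a
subspace of $\cK$; then $P_\cX h=d+a$. Together with (\ref{eq:gram}) this
gives
\[
\|hf-df\|^2=\|hf\|^2-2\Real\langle df+af,df\rangle+\|df\|^2=\|h'f\|^2.
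\]
Hence there is a partial isometry $V$ on $\cK$, whose initial space is the
closure of $h'\cV$, with $Vh'=h-d$. On $\tX:=\cK\oplus\cK$, which contains
$\cK$ as its first summand, put
\[
U:=\begin{bmatrix}V&I-VV^*\\ I-V^*V&-V^*\end{bmatrix},\qquad
\widetilde A_j:=U(P_j\oplus P_j).
\]
Then $U$, the Halmos dilation of $V$, is unitary, and $Uh'=h-d$. So
$\zeta\tA$ is unitary for every $\zeta\in\mathbb{T}^N$. For $f=\delta_zx$
we have $h'f=\sum_jz_jP_jhf$, and the relation $Uh'f=hf-df$ becomes
\[
(I-z\tA)h\delta_zx=(I-z\bA)x.
\]
Let $z$ be near $0$, let $y\in\cX$, and take $x=(I-z\bA)^{-1}y$. Then
\[
P_\cX(I-z\tA)^{-1}y=P_\cX h\delta_zx=(d+a)\delta_zx
=y+\frac1\rho\,z\bA(I-z\bA)^{-1}y.
\]
Comparing the terms of degree $n$ in $z$ gives (\ref{eq:dil}).

In the remaining implications, $\bC\in\mathcal{C}^N$ is arbitrary,
$T:=\bA\otimes\bC$, and $\mathcal{Y}$ is the space on which $T$ acts.

(i)$\Rightarrow$(v). Comparing Fourier coefficients in
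$(\zeta\tA)^*\zeta\tA=I$, we find that
$\widetilde A_j^*\widetilde A_l=0$ for $j\neq l$ and
$\sum_j\widetilde A_j^*\widetilde A_j=I$. Hence
\[
(\tA\otimes\bC)^*(\tA\otimes\bC)
=\sum_j\widetilde A_j^*\widetilde A_j\otimes C_j^*C_j\preceq I.
\]
Substituting $\bC$ for $z$ in the polynomial identity (\ref{eq:dil}) gives
$T^n=\rho P_\mathcal{Y}(\tA\otimes\bC)^n|\mathcal{Y}$ for $n\geq1$. So a
unitary $1$-dilation of the contraction $\tA\otimes\bC$ is a unitary
$\rho$-dilation of $T$.

(v)$\Rightarrow$(iii). Choose $0<r<1$ with $\bC/r\in\mathcal{C}^N$, and a
unitary $\rho$-dilation $W$ of $T/r$. Then $\|T^n\|\leq\rho r^n$ for
$n\geq1$, so $I-T$ is invertible and
\[
\Bigl(1-\frac2\rho\Bigr)I+\frac2\rho(I-T)^{-1}
=I+\frac2\rho\sum_{n\geq1}T^n
=P_\mathcal{Y}(I+rW)(I-rW)^{-1}|\mathcal{Y}.
\]
The right-hand side has nonnegative real part, because
$\Real\langle(I+rW)u,(I-rW)u\rangle=(1-r^2)\|u\|^2$. Scalar tuples
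$\bC=z$ show that $\psi$ is defined, and hence holomorphic, on $\DN$. For
general $\bC$ the left-hand side is $\psi(\bC)$.

(iii)$\Rightarrow$(iv). As $\Real\psi(z)\succeq0$, the operator
\[
I+\psi(z)=\frac2\rho\bigl(\rho I-(\rho-1)z\bA\bigr)(I-z\bA)^{-1}
\]
is invertible, so $\varphi$ is defined on $\DN$. Also
$I-\psi(z)=-\frac2\rho z\bA(I-z\bA)^{-1}$, whence
$\varphi=(I-\psi)(I+\psi)^{-1}$. Since $\Real\psi(\bC)\succeq0$ means that
$\|u-\psi(\bC)u\|\leq\|u+\psi(\bC)u\|$ for all $u$, we get
$\|\varphi(\bC)\|\leq1$.

(iv)$\Rightarrow$(ii). Put $E:=(\rho-1)T-\rho I$. Then $T=\varphi(\bC)E$,
and therefore
\[
\rho\,k_\rho(\bC,\bC)=E^*E-T^*T\succeq0.\qedhere
\]
\end{proof}

\begin{rem}
Inequality (\ref{eq:major}) is what takes the place of the closedness and
compactness arguments described in Section~\ref{sec:intro}. No
boundedness or holomorphy of the maps $x\mapsto h\delta_zx$ had to be
checked, and the $q_j$ were not chosen on finite sets and then matched.
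\end{rem}

\section{On simultaneous similarity to $1$-contractions}\label{sec:similar}

Tuples $\bA$ and $\mathbf{T}$ are \emph{simultaneously similar} if
$T_j=G^{-1}A_jG$ for all $j$, with one bounded invertible $G$. The example
in the next proof is that of \cite{KV}; only its verification is
shortened.

\begin{thm}[{\cite[Section~5]{KV}}]\label{thm:nonsim}
If $\rho>1$ and $N>1$, then some member of $C_{\rho,N}$ is simultaneously
similar to no member of $C_{1,N}$.
\end{thm}

\begin{proof}
Since $(2\rho-1)/\rho^2<1$, there is an $s>1$ with
$s/\rho+(\rho-1)s^2/\rho^2\leq1$. Define $\bA\in L(\mathbb{C}^3)^N$ by
\[
z\bA=\frac{s}{\sqrt2}\begin{bmatrix}0&z_1&z_2\\ z_2&0&0\\ -z_1&0&0\end{bmatrix}.
\]
Then $(z\bA)^3=0$, so
$\varphi(z)=-z\bA/\rho-(\rho-1)(z\bA)^2/\rho^2$. For
$\bC\in\mathcal{C}^N$, the operator $\bA\otimes\bC$ is block off-diagonal,
and its two blocks, a row and a column, have norm at most $s$. Hence
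$\|\bA\otimes\bC\|\leq s$ and $\|\varphi(\bC)\|\leq1$. By
Theorem~\ref{thm:char}, $\bA\in C_{\rho,N}$.

If $\mathbf{T}\in C_{1,N}$ were simultaneously similar to $\bA$, then
$T_j=0$ for $j>2$, and $T_1\pm T_2$ would be compressions of unitary
operators. So $(A_1+A_2)(A_1-A_2)$ would be similar to a contraction. But
the first basis vector is an eigenvector of this matrix with eigenvalue
$-s^2$.
\end{proof}

For a word $\alpha=i_1\cdots i_n$ in the letters $1,\ldots,N$, put
$A_\alpha:=A_{i_1}\cdots A_{i_n}$; the empty word gives $I$. A unitary
$\rho$-dilation $\tA$ is \emph{uniform} if
$A_\alpha=\rho P_\cX\widetilde A_\alpha|\cX$ for every nonempty word
$\alpha$. The tuples having such a dilation form the class $C^u_{\rho,N}$.

In \cite{KV} the next theorem is derived from Paulsen's similarity theorem
\cite{Pa} and details of its proof. We write down a factorization of the
$A_\alpha$ explicitly. All that then remains is the familiar passage to a
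semi-invariant subspace, which goes back to D.~Sarason \cite{Sa} and
J.~A.~R.~Holbrook \cite{H}; see also \cite[Chapter~4]{Pi}.

\begin{thm}[{\cite[Section~5]{KV}}]\label{thm:sim}
For all $\rho>0$ and $N\geq1$, every $\bA\in C^u_{\rho,N}$ is
simultaneously similar to a member of $C^u_{1,N}$.
\end{thm}

\begin{proof}
Let $\tA\in L(\tX)^N$ be a uniform unitary $\rho$-dilation of
$\bA\in L(\cX)^N$, and let $S$ be the bilateral shift on
$\ell^2(\mathbb{Z},\cX)$. On $\tX\oplus\ell^2(\mathbb{Z},\cX)$ put
$W_1:=\widetilde A_1\oplus S$ and $W_j:=\widetilde A_j\oplus0$ for $j>1$.
Then $\zeta\mathbf{W}$ is unitary for $\zeta\in\mathbb{T}^N$. The
operators
\[
Jx:=x\oplus\delta_0x,\qquad R(y\oplus f):=\rho P_\cX y+(1-\rho)f(0)
\]
satisfy $RW_\alpha J=A_\alpha$ for all words, including the empty one.

Let $\mathcal{M}$ be the closed span of all $W_\alpha J\cX$. It is
invariant under each $W_j$, we have $RW_j=A_jR$ on $\mathcal{M}$, and
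$R\mathcal{M}=\cX$. Put
$\mathcal{N}:=\mathcal{M}\ominus(\mathcal{M}\cap\ker R)$. Then
$G:=R|\mathcal{N}$ is invertible, and $R=GP_\mathcal{N}$ on $\mathcal{M}$.
Consequently
\[
P_\mathcal{N}W_\alpha|\mathcal{N}=G^{-1}RW_\alpha|\mathcal{N}=G^{-1}A_\alpha G
\]
for every $\alpha$. Thus $\mathbf{W}$ is a uniform unitary $1$-dilation of
$(G^{-1}A_jG)_{j=1}^N$.
\end{proof}

\end{document}
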